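\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\rm Ai}}
\newcommand{\iy}{\infty}
\newcommand{\tn}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Exp}{{\rm Exp}\,}
\newcommand{\cov}{{\rm cov}}
\newcommand{\gap}{\vskip3ex}
\begin{document}

\begin{center}{\large\bf On the Full Asymptotic Series for the Airy Process}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The joint distribution of the Airy process at two times has an expansion in inverse powers of their separation $t$. Its first terms were found by Adler and van Moerbeke, by Widom, and by Shinault and Tracy. We determine the whole series, for any number of times. Each coefficient is obtained by applying a linear differential operator with polynomial coefficients to a product of distribution functions $F_2$. The identities behind this settle conjectures of Shinault and Tracy and of Bornemann. The Borel sum of the series equals the probability for every $t>0$, and stopping at order about $t^3/4$ leaves an error at most $e^{-t^3/12+o(t^3)}$, uniformly in the levels. The same holds for the covariance. For two times, and for the covariance, we show that the series diverges and that the constant 12 in the remainder estimate is best possible.
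\end{abstract}

The Airy process $A(t)$ is the stationary process obtained by Pr\"ahofer and Spohn \cite{PS} as the scaling limit of the height of a growing droplet; see also \cite{J}. Its one-point distribution function $F=F_2$ is the determinant of $I-K$ on $L^2(s,\iy)$, where
\[K(x,y)=\int_0^\iy\A(x+z)\,\A(y+z)\,dz.\]
We write $R=(I-K)^{-1}$ and $(f,g)=\int_s^\iy fg$, and set
\[u_{jk}(s)=(R\,\A^{(j)},\A^{(k)}),\qquad q(s)=(R\,\A)(s).\]
By \cite{TW}, $q$ is the Hastings--McLeod solution of $q''=sq+2q^3$, which is positive \cite{HM}, and $F'/F=q'^2-sq^2-q^4$.

As $t\to\iy$ the probability $\Pr(A(0)\le s_1,\,A(t)\le s_2)$ has an expansion $\sum c_n t^{-n}$. Adler and van Moerbeke \cite{AvM} derived $c_2$ and $c_4$ conditionally from a PDE, and Widom \cite{W} proved their formulas by expanding the Fredholm determinant. Shinault and Tracy \cite{ST} showed that every $c_n$ can be written in terms of $q,\ q'$ and their integrals. They carried the computation through $t^{-10}$ and found that, to this order, only polynomials and derivatives of $F$ are needed. In these papers $s_1$ and $s_2$ are fixed, and the coefficients $C_n$ for the covariance are found by integrating term by term. It is conjectured in \cite{ST} that every $u_{jk}$ is a polynomial in $s,q,q'$, and that $C_{2n}$ is a polynomial in the moments $\mu_i=\int s^i\,dF(s)$ with $i\le n-1$. Bornemann met the minors of the matrix $(u_{jk})$ in other problems. He conjectured that $F$ times any minor is, in a unique way, a linear combination of $F',F'',\ldots$ over $\Q[s]$, and gave an algorithm which checks this case by case (\cite[Appendix B]{B1} and \cite[proof of Theorem 2.1]{B2}).

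We shall find the whole series, sum it, and prove these conjectures. Let $d\ge2$, let $\tau_1,\ldots,\tau_d$ be real numbers whose differences $\tau_{ab}=\tau_a-\tau_b$ satisfy $|\tau_{ab}|\ge1$ for $a\ne b$, and put
\[P(t)=\Pr\,(A(t\tau_1)\le s_1,\ldots,A(t\tau_d)\le s_d).\]
By the {\it two-time case} we mean $d=2,\ \tau_1=0,\ \tau_2=1$.

Let $\Lambda=\Q[p_1,p_2,\ldots]$, with $\deg p_n=n$, be the ring of symmetric functions. The facts we use about it are in \cite[Chapter I]{M}. The hook Schur functions $S_{jk}$, of degree $j+k+1$, are given by
\begin{equation}\label{hook}
1+(\alpha-\beta)\sum_{j,k\ge0}S_{jk}\,\alpha^j(-\beta)^k=\exp\sum_{n\ge1}\frac{p_n}{n}(\alpha^n-\beta^n).
\end{equation}
By Giambelli's formula the minors of the matrix $(S_{jk})$ are the Schur functions, so together with 1 they form a basis of $\Lambda$. We define a linear functional $\Phi_s$ on $\Lambda$ by
\[\Phi_s(1)=F(s),\qquad \Phi_s\big(\det(S_{j_ak_b})\big)=F(s)\,\det(u_{j_ak_b}(s)).\]
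Taking $d$ copies of $\Lambda$, with generators $p_j^{(a)}$, we define $c_n$ by the identity of formal series
\begin{equation}\label{series}
\sum_{n\ge0}\frac{c_n}{t^n}=(\Phi_{s_1}\tn\cdots\tn\Phi_{s_d})\,
\exp\Big(\sum_{a<b}\ \sum_{j,k\ge1}(-1)^{j-1}\frac{(j+k-1)!}{j!\,k!}\,
\frac{p_j^{(a)}p_k^{(b)}}{(t\tau_{ab})^{j+k}}\Big).
\end{equation}
Thus $c_0=\prod F(s_a)$. There are three results.

\medskip\noindent{\bf I.} {\it The function $\rho(E)=\sum_{n\ge1}c_nE^{n-1}/(n-1)!$ is entire, and for every $t>0$
\begin{equation}\label{borel}
P(t)=c_0+\int_0^\iy e^{-tE}\rho(E)\,dE.
\end{equation}
For each $\gamma>12$ there is a constant $C$, depending only on $\gamma$ and $d$, such that
\begin{equation}\label{rem}
\Big|P(t)-\sum_{n<N}c_nt^{-n}\Big|\le C\,\gamma^{N/3}\,\Gamma(N/3)\,t^{-N}
\end{equation}
for all $N\ge1$, all $t\ge1$ and all real $s_1,\ldots,s_d$. In the two-time case $c_n=0$ for odd $n$, and the right side of (\ref{rem}) may be multiplied by $e^{-c\omega}$, where $\omega=|s_1|^{3/2}+|s_2|^{3/2}$ and $c=c(\gamma)>0$. Both (\ref{borel}) and (\ref{rem}) remain true with $\cov(A(0),A(t))$ in place of $P(t)$, and with $C_0=0$ and $C_n=\iint c_n\,ds_1ds_2\ (n\ge1)$ in place of the two-time $c_n$.}

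\medskip\noindent{\bf II.} {\it If $g\in\Lambda$ is homogeneous of degree $n\ge1$, then $\Phi_s(g)$ is in exactly one way a rational linear combination of the functions $s^iF^{(k)}(s)$. Only terms with $k\ge1$ and $2i+k\in\{n,n-3,\ldots\}$ occur, and they are computed by the recursion (\ref{rec}) below. The coefficient $c_n$ is a linear combination, with coefficients which are rational polynomials in the $1/\tau_{ab}$, of products
\[\prod_a s_a^{i_a}F^{(k_a)}(s_a)\quad\text{with}\quad \sum_a(2i_a+k_a)\in\{n,n-3,\ldots\},\quad i_a+k_a\le n/2.\]
The coefficient $C_{2n}$ is a rational linear combination of the products $\mu_i\,\mu_j$ with $i+j\in\{n-1,n-4,\ldots\}$.}

\medskip\noindent{\bf III.} {\it In the two-time case fix $s_1,s_2$, and put $\sigma=s_1+s_2$, $\kappa=F(s_1)q(s_1)F(s_2)q(s_2)$ and $\nu=(n/2)^{1/3}$. As $n\to\iy$ through even values,
\begin{equation}\label{late}
c_n=-\frac{\kappa\,e^{-\sigma\nu/2}}{2\sqrt6\,\pi\,\nu^5}\Big(\frac{4n}{e}\Big)^{n/3}
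\Big[\cos\Big(\frac{2\pi(n+1)}3+\frac{\sqrt3}2\,\sigma\nu\Big)+o(1)\Big].
\end{equation}
Moreover
\begin{equation}\label{limsup}
\limsup_{n\to\iy}\Big(\frac{|c_n|}{\Gamma(n/3)}\Big)^{3/n}=
\limsup_{n\to\iy}\Big(\frac{|C_n|}{\Gamma(n/3)}\Big)^{3/n}=12.
\end{equation}
So both series diverge for every $t$, and for neither does (\ref{rem}) hold with any $\gamma<12$.}

\medskip
With $N=\lceil t^3/4\rceil$, the estimate (\ref{rem}) gives an error at most $e^{-t^3/12+o(t^3)}$. The first assertion of II contains Bornemann's conjecture. Since $F^{(k)}/F\in\Q[s,q,q']$, it also contains the first conjecture of \cite{ST}. The last assertion of II is a sharper form of the second.

We begin with the factorization used in \cite{W}, but keep the off-diagonal kernels as Laplace integrals, the form in which they appear in \cite{PS}. The algebra leading to (\ref{series}) and II is that of the boson--fermion correspondence \cite{MJD}. Identity (\ref{ward}) below is a Virasoro constraint, of the kind introduced for gap probabilities by Adler, Shiota and van Moerbeke \cite{ASvM}. The point here is that these constraints reduce every minor to derivatives of $F$.

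\gap
Write $\A_z(x)=\A(x+z)$, and let $f\tn g$ be the kernel $f(x)g(y)$. By \cite{PS,J}, $P(t)$ is the determinant of $I-(K_{ab})$ on $\bigoplus_aL^2(s_a,\iy)$. Here $K_{aa}=K$, while for $a\ne b$ the kernel $K_{ab}$ is the integral of $e^{-zt\tau_{ab}}\A_z\tn\A_z$ over $z>0$ if $\tau_{ab}>0$, and minus its integral over $z<0$ if $\tau_{ab}<0$. In both cases
\[K_{ab}=\frac1{\tau_{ab}}\int_0^\iy e^{-tE}\,\A_{E/\tau_{ab}}\tn\A_{E/\tau_{ab}}\,dE.\]
Factoring out the diagonal gives $P(t)=c_0\det(I-T)$, where $T_{aa}=0$ and $T_{ab}=R\,K_{ab}$, with $R$ taken at $s_a$.

For any operator $T=\int f_\alpha\tn g_\alpha\,d\alpha$ with $\int\|f_\alpha\|\,\|g_\alpha\|\,d\alpha<\iy$ one has
\begin{equation}\label{fred}
\det(I-T)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int\det\big((g_{\alpha_i},f_{\alpha_j})\big)_{i,j=1}^n\,d\alpha_1\cdots d\alpha_n.
\end{equation}
This applies here for every $t>0$, since $\|\A_z\|=O((1+|z|)^{1/4})$ for real $z$. Introduce the symmetric entire function
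\[U_s(z,w)=(R\,\A_z,\A_w)=\sum_{j,k}u_{jk}(s)\frac{z^jw^k}{j!\,k!}.\]
Then
\begin{equation}\label{expand}
P(t)=c_0+\sum_{n\ge1}\int_{(0,\iy)^n}e^{-t(E_1+\cdots+E_n)}\,W_n(E_1,\ldots,E_n)\,dE_1\cdots dE_n,
\end{equation}
where, with $z_i=E_i/\tau_{a_ib_i}$,
\begin{equation}\label{W}
W_n=c_0\,\frac{(-1)^n}{n!}\sum_{a_1\ne b_1,\ldots,a_n\ne b_n}
\frac{\det\big(\delta_{b_ia_j}\,U_{s_{b_i}}(z_i,z_j)\big)_{i,j=1}^n}{\tau_{a_1b_1}\cdots\tau_{a_nb_n}}.
\end{equation}

We call
\[M_s(y_1,\ldots,y_{2m})=F(s)\det\big(U_s(y_i,y_{m+j})\big)_{i,j=1}^m\]
a minor of order $m$. The minor of order 0 is $F(s)$. In (\ref{W}), group the rows according to $b_i$ and the columns according to $a_j$. We see that $c_0$ times the determinant is either zero or $\pm\prod_aM_{s_a}$, with orders adding up to $n$. Each $z_i$ occurs once in $M_{s_{a_i}}$ and once in $M_{s_{b_i}}$.

Let $\Delta_n$ be the simplex $v_i\ge0,\ v_1+\cdots+v_n=1$, with the measure $dv=dv_2\cdots dv_n$ of total mass $1/(n-1)!$. For the moment we take as the definition of $\rho$
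\begin{equation}\label{rho}
\rho(E)=\sum_{n\ge1}E^{n-1}\int_{\Delta_n}W_n(Ev)\,dv.
\end{equation}
We shall estimate it first and identify its Taylor coefficients afterwards.

In the two-time case a term of (\ref{W}) vanishes unless $n=2m$ and exactly $m$ of the pairs $(a_i,b_i)$ equal $(2,1)$. The determinant and the denominator then each contribute a sign $(-1)^m$, so
\begin{equation}\label{rho2}
\rho(E)=\sum_{m\ge1}\frac{E^{2m-1}}{m!^2}\int_{\Delta_{2m}}
(M_{s_1}M_{s_2})(Ev_1,\ldots,Ev_m,-Ev_{m+1},\ldots,-Ev_{2m})\,dv.
\end{equation}
This is an odd function of $E$, by the symmetry of $U_s$.

\gap
We need bounds for the minors which are uniform in $s$. In what follows $\ve>0$ is arbitrary and small, and $C,c$ are positive constants which may depend on it. We write $s_\pm=\max(\pm s,0)$. Put
\[h(y)=-\tfrac23\,\re y^{3/2},\qquad|\arg y|\le\pi.\]
This function is continuous in the plane and nonpositive on the real line, and $|\nabla h|=|y|^{1/2}$ off the negative axis. For real $x$,
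\[\pa_xh(x+y)=-\re(x+y)^{1/2}\le-(x+\re y)_+^{1/2}.\]
Hence the standard bound $|\A(y)|\le C(1+|y|)^{-1/4}e^{h(y)}$ gives, in $L^2(s,\iy)$,
\begin{equation}\label{norm}
\|\A_y\|\le C\,(1+s_-+|y|)^{1/4}\,e^{h(s+y)}.
\end{equation}
We also have
\begin{equation}\label{shift}
h(s+y)\le h(y)-\tfrac23(s-|y|)_+^{3/2}\quad(s\ge0),\qquad
h(s+y)\le h(y)+3|s|^{1/2}|y|\quad(s\le0).
\end{equation}
The first inequality comes from integrating $\pa_xh$. For the second, use the gradient to compare $h(s+y)$ with $h(y)$ if $|s|\le|y|$, and with $h(s)=0$ if $|y|\le|s|$.

Let $1>\lambda_1\ge\lambda_2\ge\cdots\ge0$ be the eigenvalues of $K$ on $L^2(s,\iy)$. A minor of order $m$ is a matrix element of the operator $F(s)\bigwedge^mR$, whose norm is $\prod_{i>m}(1-\lambda_i)$. So for $0<\delta<1$
\begin{equation}\label{wedge}
|M_s(y)|\le\prod_{i>m}(1-\lambda_i)\,\prod_{i=1}^{2m}\|\A_{y_i}\|
\le\delta^{-m}\det(I-(1-\delta)K)\,\prod_{i=1}^{2m}\|\A_{y_i}\|.
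\end{equation}
It is known (\cite{BB}; see also \cite{CC}) that for fixed $\delta$
\[\log\det(I-(1-\delta)K)\sim\frac{2\log\delta}{3\pi}\,|s|^{3/2}\qquad(s\to-\iy).\]
Also $(1+s_-)^{m/2}\exp(-s_-^{3/2})\le C^m\,m!^{1/3}$. Given any $L$, we may therefore choose $\delta$ so that, for $m\ge1$ and $\sum|y_i|\le r$,
\[|M_s(y)|\le B_m(r)\exp\Big(\sum h(s+y_i)-L\,s_-^{3/2}\Big),\qquad B_m(r)=C^m\,m!^{1/3}(1+r)^{m/2},\]
with $C$ depending on $L$.

This has two consequences. If the $y_i$ are real then $|M_s(y)|\le B_m(r)$, and if in addition one of them is nonnegative then $|M_s(y)|\le B_m(r)\exp(-\frac23|s|^{3/2})$. For complex $y_i$,
\begin{equation}\label{key}
|M_s(y)|\le B_m(r)\exp\Big(\sum h(y_i)+\ve r^{3/2}-c|s|^{3/2}\Big).
\end{equation}
To see this use (\ref{shift}). For $s\le0$ we have $3|s|^{1/2}r\le\ve r^{3/2}+27\ve^{-2}|s|^{3/2}$, and we take $L=27\ve^{-2}+1$. For $s\ge0$ we have $\frac23(s-r)_+^{3/2}\ge\ve(\frac12s^{3/2}-r^{3/2})$.

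Now take $r=|E|$ in (\ref{rho}). The sum (\ref{W}) has at most $d^{2n}$ terms, and $\sum|z_i|\le r$, so that $2\sum h(z_i)\le\frac43r^{3/2}$. Apart from the exponentials, the factors in our bounds add up to at most
\begin{equation}\label{sum}
\sum_nC^n(1+r)^{3n/2}\,n!^{-5/3}\le C\exp(Cr^{9/10}).
\end{equation}
Thus $\rho$ is entire, and
\begin{equation}\label{growth}
|\rho(E)|\le Ce^{(4/3+\ve)|E|^{3/2}}\quad(E\in\mathbb C),\qquad|\rho(E)|\le Ce^{\ve E}\quad(E\ge0),
\end{equation}
with $C$ depending only on $\ve$ and $d$. In the two-time case both minors in (\ref{rho2}) have positive order, and both have a nonnegative argument when $E\ge0$. So there both bounds may be multiplied by $e^{-c\omega}$.

These bounds hold with absolute values inside the sums and integrals. Hence (\ref{expand}) may be rearranged into (\ref{borel}) for every $t>0$.

For the remainder, let $\rho_N$ consist of the terms of degree less than $N-1$ in the Taylor series of $\rho$. Take $r=(N/2)^{2/3}$, so that $|\rho|\le\mathcal M:=Ce^{(4/3+\ve)N/2}$ on $|E|\le r$. The Taylor term of degree $j$ is at most $\mathcal M(|E|/r)^j$. Using Schwarz's lemma for $E\le r$, and the second bound in (\ref{growth}) for $E\ge r$, we get
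\[|\rho(E)-\rho_N(E)|\le CN\mathcal M\,(E/r)^{N-1}e^{\ve E}\qquad(E\ge0).\]
For $t\ge1$ the Laplace transform of the right side is at most
\[C\,N!\,\mathcal M\,r^{1-N}(1-\ve)^{-N}t^{-N}.\]
Up to constants and powers of $N$, both $N!\,e^{2N/3}r^{-N}$ and $12^{N/3}\Gamma(N/3)$ equal $(4N/e)^{N/3}$. This gives (\ref{rem}) with $\rho^{(n-1)}(0)$ in place of $c_n$, and with the factor $e^{-c\omega}$ in the two-time case. That factor allows us to integrate over $s_1$ and $s_2$. The assertions about the covariance then follow from Hoeffding's formula
\[\cov(A(0),A(t))=\iint(P(t)-c_0)\,ds_1ds_2.\]

\gap
To finish the proof of I we must show that $\rho^{(n-1)}(0)$ is the $c_n$ of (\ref{series}). The formal series $c_0+\sum\rho^{(n-1)}(0)\,t^{-n}$ is obtained from (\ref{expand}) by expanding the $U_s$ in Taylor series and integrating term by term. Put $S(z,w)=\sum S_{jk}\,z^jw^k/(j!\,k!)$. By the definition of $\Phi_s$,
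\[M_s(y)=\Phi_s\big(\det(S(y_i,y_{m+j}))\big).\]
So our series is $(\Phi_{s_1}\tn\cdots\tn\Phi_{s_d})Z$, where $Z$ is given by (\ref{expand}) and (\ref{W}) with $c_0$ replaced by 1 and $U_{s_b}$ by the copy $S^{(b)}$ of $S$. We claim that $Z$ is the exponential in (\ref{series}).

Each coefficient of $Z$ is a polynomial in the $p_j^{(a)}$. It is therefore enough to prove the claim when
\[p_j^{(a)}=\sum_{l=1}^N(x_{al}^j-y_{al}^j),\]
with $N$ arbitrary and the $x_{al},y_{al}$ distinct numbers. Drop the index $a$ for a moment, and let $\cC$ be the Cauchy matrix $(1/(x_l-y_{l'}))$. Adjoin to it a row with $x=1/\beta$ and a column with $y=1/\alpha$. Evaluating the ratio of the two determinants both as a Schur complement and by Cauchy's formula gives
\[1+(\alpha-\beta)\sum_{l,l'}\frac{(\cC^{-1})_{l'l}}{(1-x_l\alpha)(1-y_{l'}\beta)}
=\prod_l\frac{(1-y_l\alpha)(1-x_l\beta)}{(1-x_l\alpha)(1-y_l\beta)}.\]
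The product is the right side of (\ref{hook}), and so
\[S(z,w)=\sum_{l,l'}(\cC^{-1})_{l'l}\,e^{x_lz-y_{l'}w}.\]

For large $t$ we can now read (\ref{fred}) backwards, in dimension $dN$. It gives $Z=\det(I-\cC_0^{-1}\cC_1)$. Here $\cC_0$ is the direct sum of the $d$ Cauchy matrices, and $\cC_1$ has zero diagonal blocks and, for $a\ne b$, the entries
\[(\cC_1)_{bl,al'}=\frac1{\tau_{ab}}\int_0^\iy e^{-tE+(x_{bl}-y_{al'})E/\tau_{ab}}\,dE
=\frac{-1}{(x_{bl}+t\tau_b)-(y_{al'}+t\tau_a)}.\]
Thus $\cC_0-\cC_1$ is itself a Cauchy matrix, and
\[Z=\frac{\det(\cC_0-\cC_1)}{\det\cC_0}=\prod_{a<b}\ \prod_{l,l'}
\frac{(t\tau_{ab}+x_{al}-x_{bl'})(t\tau_{ab}+y_{al}-y_{bl'})}
{(t\tau_{ab}+x_{al}-y_{bl'})(t\tau_{ab}+y_{al}-x_{bl'})}.\]
Expanding the logarithm in powers of $1/t$ gives the exponent in (\ref{series}). This proves I.

\gap
We turn to II. The functions $e_j=\A^{(j)}$ are linearly independent, since $\A$ decays faster than any exponential. Let $V$ be their rational span. Put $\pa=d/dx$ and $H=\pa^2-x$. Then
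\[[H,\pa]=1,\qquad\pa e_j=e_{j+1},\qquad He_j=je_{j-1}.\]
Every differential operator $D$ with coefficients in $\Q[x]$ is a combination of the $\pa^lH^m$, and so preserves $V$. We call the largest $l$ which occurs the {\it level} of $D$.

Let $D$ act on kernels by $[D,Y](x,y)=(D_x-D_y^{\rm t})Y(x,y)$, where $D^{\rm t}$ is the formal transpose. This is a Lie algebra action, and it preserves $V\tn V$. From $H_xK=H_yK$ and $(\pa_x+\pa_y)K=-e_0\tn e_0$ we get
\begin{equation}\label{comm}
[\pa^lH^m,K]=H_y^m\big(\pa_x^l-(-\pa_y)^l\big)K=-\sum_{j+k=l-1}(-1)^k\,e_j\tn H^me_k.
\end{equation}
So $[D,K]$ always belongs to $V\tn V$.

Identify the vector space $\Lambda$ with $\bigoplus_m\bigwedge^mV\tn\bigwedge^mV$ by
\[\det(S_{j_ak_b})\longleftrightarrow(e_{j_1}\wedge\cdots\wedge e_{j_m})\tn(e_{k_1}\wedge\cdots\wedge e_{k_m}).\]
Exterior multiplication in both factors gives a second commutative product on $\Lambda$, which we write $\wedge$. For $X\in V\tn V$ let $\Exp X=\sum X^{\wedge m}/m!$, a finite sum. By polarization these elements span $\Lambda$. By (\ref{fred}),
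\[\Phi_s(\Exp X)=F(s)\det(I+RX)=\det(I-K+X).\]

Let $\delta_D$ be the derivation of $\wedge$ which extends $X\mapsto[D,X]$, and define an operator on $\Lambda$ by
\[\wh Dg=\delta_Dg-[D,K]\wedge g.\]
It does not depend on $s$, and $\wh Dg$ never has a constant term. If $D=\pa^lH^m$ it changes degrees by $l-m$. We need four further properties.

First, $[\wh D_1,\wh D_2]=\wh{[D_1,D_2]}$, by the Jacobi identity.

Second, $\wh{\pa^n}$ is ordinary multiplication by $p_n$ for $n\ge1$. Indeed, applied to a Schur function it gives three kinds of terms. In the first one index $j_a$ is increased by $n$. In the second one index $k_b$ is increased by $n$, with the sign $(-1)^{n-1}$. In the third a new pair of indices with $j+k=n-1$ is adjoined, with the sign $(-1)^k$. This is the Murnaghan--Nakayama rule in Frobenius notation.

Third, if $D=\varphi(x)\pa+\psi(x)$ then
\begin{equation}\label{ward}
\Phi_s(\wh Dg)=\varphi(s)\,\frac d{ds}\Phi_s(g).
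\end{equation}
It suffices to take $g=\Exp X$. With $Y=K-X$, the left side is then the derivative at $\eta=0$ of $\det(I-Y-\eta[D,Y])$. We have
\[[D,Y]=\varphi(x)\,\pa_xY+\pa_y(\varphi(y)Y)+(\psi(x)-\psi(y))Y.\]
So the derivative of the $n$th integrand in the Fredholm series is
\[\sum_{i=1}^n\frac\pa{\pa x_i}\Big(\varphi(x_i)\det(Y(x_j,x_k))_{j,k=1}^n\Big).\]
Its integral over $(s,\iy)^n$ is $\varphi(s)$ times the $s$-derivative of the integral of $\det(Y(x_j,x_k))$. The kernels are smooth and decay faster than exponentially, so Hadamard's inequality justifies the termwise operations. This proves (\ref{ward}).

For the fourth property give $p_n$ the {\it weight} $n+1$, and let the weight of a polynomial be the largest weight of its monomials.\footnote{A filtration of this kind is used for the Plancherel measure by Ivanov and Olshanski \cite{IO}. Here it is needed only for the bound $i_a+k_a\le n/2$.} If $D$ has level at most $l$, then $\wh D$ raises weights by at most $l+1$. To prove this consider first $g=1$ and $D=\pa^lH^m$. By (\ref{comm}),
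\begin{equation}\label{vac}
\wh D1=(-1)^m\frac{d^m}{dy^m}\Big(y^m\sum_{j+k=l-m-1}(-y)^kS_{jk}\Big)\Big|_{y=1}.
\end{equation}
Put $\beta=y\alpha$ in (\ref{hook}). It shows that in the inner sum a monomial with $i$ factors $p_n$ has a coefficient divisible by $(1-y)^{i-1}$. So only monomials with at most $m+1$ factors survive. They have degree $l-m$, hence weight at most $l+1$. The general case follows by induction on the number of factors in $g$, because
\begin{equation}\label{ind}
\wh D(p_ng)=p_n\wh Dg+\wh{[D,\pa^n]}\,g
\end{equation}
and $[D,\pa^n]$ has level at most $l+n-1$.

Now put $D_n=\pa^n-x^{n/2}$ for even $n$, and $D_n=\pa^n-x^{(n-1)/2}\pa$ for odd $n$. Applying (\ref{ward}) to $\pa^n-D_n$ gives the recursion
\begin{equation}\label{rec}
\Phi_s(p_ng)=\Phi_s(\wh D_ng)+
\begin{cases}s^{(n-1)/2}\,\dfrac d{ds}\Phi_s(g),&n\text{ odd},\\[1ex]0,&n\text{ even}.\end{cases}
\end{equation}
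The polynomial $\wh D_ng$ is computed from (\ref{vac}) and (\ref{ind}). Since $x=\pa^2-H$, the term $\pa^n$ cancels in $D_n$. What is left is a combination of words with $i\ge1$ letters $H$ and $n-2i$ letters $\pa$. Such a word changes degrees by $n-3i$ and raises weights by at most $n-1$. So the right side of (\ref{rec}) involves only polynomials of lower degree than $p_ng$.

It follows by induction on the degree that, for $g$ homogeneous of degree $n\ge1$, the function $\Phi_s(g)$ is a rational combination of the $s^iF^{(k)}$ with $k\ge1$, with $2i+k\in\{n,n-3,\ldots\}$, and with $i+k$ at most half the weight of $g$.

For uniqueness, the formulas for $F'/F$ and $q''$ show inductively that $F^{(k)}/F$ is a polynomial in $s,q,q'$ which is monic of degree $2k$ in $q'$. The functions $q$ and $q'$ are algebraically independent over $\mathbb C(s)$ (\cite[Theorem 21.1]{GLS}, used in the same way in \cite{B2}). So the $F^{(k)}$ are linearly independent over $\mathbb C(s)$.

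The coefficient of $t^{-n}$ in the exponential in (\ref{series}) has total degree $n$. It has weight at most $n$ in each copy of $\Lambda$, because $j+1$ and $k+1$ are at most $j+k$. This gives the assertion about $c_n$.

In the two-time case with $n\ge1$, both $k_1$ and $k_2$ are positive. For $k\ge1$ the function $F^{(k)}=\Phi_s(p_1^k)$ decays rapidly at $\pm\iy$, by (\ref{key}) and Cauchy's inequalities. Integration by parts then shows that $\int s^iF^{(k)}\,ds$ is an integer multiple of $\mu_l$, where $l=i-k+1$, and is zero if $l<0$. Since $2l+1=(2i+k)-3(k-1)$, the assertion about $C_{2n}$ follows. This proves II.

\gap
For III we find the behavior of (\ref{rho2}) in the directions where it is largest. Let $\Omega$ be the sector $|\arg E-2\pi/3|\le1/10$, and write $r=|E|$. In $\Omega$ we have $h(-E)\le h(E)/2$ and $2h(E)\ge1.3\,r^{3/2}$. Put $h^*(E)=\max(h(E),h(-E))$. This is nonnegative, and vanishes for real $E$. In (\ref{rho2}) the arguments satisfy $\sum h(y_i)\le h^*(E)$. So by (\ref{key}) and (\ref{sum}),
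\begin{equation}\label{out}
\rho(E)=O(e^{(4/3-c)r^{3/2}})\qquad\text{outside }\pm\Omega\text{ and their complex conjugates}.
\end{equation}

For $E\in\Omega$, on the part of the simplex where $v_1,\ldots,v_m\le\frac12$ we have $\sum h(y_i)\le h(E)/\sqrt2$. The rest of the simplex consists of $m$ corners which contribute equally. Therefore, uniformly in $s_1$ and $s_2$,
\begin{equation}\label{corner}
\rho(E)=\int_0^{E/2}J(E-w,w)\,dw+O(e^{r^{3/2}-c\omega})\qquad(E\in\Omega),
\end{equation}
where $J$ is the entire function
\[J(z,w)=\sum_{m\ge1}\frac{m\,w^{2m-2}}{m!^2}\int_{\Delta_{2m-1}}
(M_{s_1}M_{s_2})(z,wv_1,\ldots,wv_{m-1},-wv_m,\ldots,-wv_{2m-1})\,dv.\]
Its first term is $(M_{s_1}M_{s_2})(z,-w)$.

Fix $s_1,s_2$ and put $\Psi(z)=\exp(-\frac43z^{3/2}-\sigma z^{1/2})$. As $z\to\iy$ in $\Omega$, the asymptotics of the Airy function give
\[\A(s_1+z)\,\A(s_2+z)\sim\frac{\Psi(z)}{4\pi z^{1/2}}.\]
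They also show that, for fixed $s$ and $x\ge0$, the ratio $\A(s+z+x)/\A(s+z)$ is $O(e^{-c|z|^{1/2}x})$, and equals $e^{-z^{1/2}x}+o(1)$ when $|z|^{1/2}x$ is bounded. So the product of the norms of $\A_z$ on $(s_1,\iy)$ and $(s_2,\iy)$ is $O(|\Psi(z)/z|)$.

The function $R\,\A_y=\A_y+KR\,\A_y$ is bounded and Lipschitz in $(x,y)$ for $x\ge s,\ |y|\le1$. Its value at $x=s,\ y=0$ is $q(s)$. Hence
\[U_s(z,y)=z^{-1/2}\A(s+z)\,\big(q(s)+O(|y|)+o(1)\big)\qquad(|y|\le1).\]
We use this for the first term of $J$ when $|w|\le1$. In all other cases we use the first inequality of (\ref{wedge}), together with the bound $\|\A_y\|\le Ce^{h(y)+C|y|}$ from (\ref{norm}) and (\ref{shift}) for the arguments other than $z$. The result is that, uniformly for $w\in\Omega$,
\[J(z,w)=\Psi(z)\Big[\frac{\kappa+O(|w|)+o(1)}{4\pi z^{3/2}}+O\Big(\frac{|w|^2}{|z|}\,e^{2h(w)+C|w|}\Big)\Big].\]

Let $w=uE$ with $0\le u\le\frac12$. Since $1-(1-u)^{3/2}-u^{3/2}\ge u/4$, for large $r$
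\[|\Psi(E-w)|\,e^{2h(w)+C|w|}\le|\Psi(E)|\,e^{-cr^{1/2}|w|}.\]
Also $\Psi(E-w)\sim\Psi(E)\,e^{2E^{1/2}w}$ when $r^{1/2}|w|$ is bounded. The two $O$-terms contribute $O(r^{-5/2}|\Psi(E)|)$ to (\ref{corner}), and dominated convergence gives
\[\rho(E)\sim-\frac{\kappa}{8\pi E^2}\,\Psi(E)\qquad(E\to\iy\text{ in }\Omega).\]

For even $n$ we compute $c_n/(n-1)!$ as the mean of $\rho(E)E^{1-n}$ over the circle $|E|=\nu^2$. By (\ref{out}) only four arcs matter. As $\rho$ is odd and real on the real axis, together they give four times the real part of the contribution of the arc in $\Omega$. There we write $E=E_0e^{i\theta}$, with $E_0=\nu^2e^{2\pi i/3}$. Then
\[\Psi(E)\,E^{-n}=E_0^{-n}\exp\Big(\frac{2n}3e^{3i\theta/2}-in\theta-\sigma\nu\,e^{i\pi/3+i\theta/2}\Big).\]
The first two terms of the exponent equal $2n/3-3n\theta^2/4+O(n|\theta|^3)$, and their real part is at most $2n/3-cn\theta^2$. The third differs from its value at $\theta=0$ by $O(n^{1/3}|\theta|)$. By Laplace's method,
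\[\frac{c_n}{(n-1)!}=-\frac{4}{\sqrt{3\pi n}}\,\frac{\kappa}{8\pi}\,
\re\Big[E_0^{-n-1}\exp\Big(\frac{2n}3-\sigma\nu e^{i\pi/3}\Big)(1+o(1))\Big],\]
and Stirling's formula gives (\ref{late}). From $n$ to $n+2$ the argument of the cosine increases by $4\pi/3+o(1)$, so the cosine cannot be small twice in a row. Since $\kappa>0$, the first upper limit in (\ref{limsup}) is 12.

\gap
Formula (\ref{late}) oscillates in $\sigma$ and is not uniform, so it cannot simply be integrated to give $C_n$. For the covariance we obtain only (\ref{limsup}), and use positivity to rule out cancellation.

Let a tilde denote integration over $s_1$ and $s_2$. By (\ref{growth}), the function $\tilde\rho(E)=\sum C_nE^{n-1}/(n-1)!$ has type at most $4/3$ with respect to the order $3/2$. By the formula for the type in terms of the Taylor coefficients, the second upper limit in (\ref{limsup}) is 12 exactly when this type equals $4/3$.

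By (\ref{key}) and (\ref{sum}), $\tilde J$ is entire and
\begin{equation}\label{Jt}
|\tilde J(z,w)|\le C\exp\big(2h(z)+2h^*(w)+\ve(|z|+|w|)^{3/2}\big).
\end{equation}
Since $\iint M_{s_1}M_{s_2}\,ds_1ds_2=(\int M_s\,ds)^2$, we have $\tilde J\ge0$ for real $z$ and $w$, and $\tilde J(0,0)=(\int F')^2=1$. Define
\[G(E)=\int_{-\iy}^0\tilde J(E-w,w)\,dw.\]
By (\ref{Jt}) and the first inequality in (\ref{shift}), $G$ is entire and $|G(E)|\le Ce^{2h(E)+\ve r^{3/2}}$ for every $\ve>0$. Moreover $G(0)>0$.

Let $E=r\zeta$ with $\zeta=e^{2\pi i/3}$. By (\ref{corner}), $\tilde\rho(E)+G(E)$ differs by $O(e^{r^{3/2}})$ from the integral of $\tilde J(E-w,w)$ from $-\iy$ to $E/2$. Put $w=rw'$. Let $w'$ go from $-\iy$ to $-\delta$, then along the shorter arc of $|w'|=\delta$ to $\delta\zeta$, and then straight to $\zeta/2$. For small $\delta$ we claim that on this path
\[2h(\zeta-w')+2h^*(w')<\tfrac43.\]
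On the real part of the path $h^*=0$, and $h(\zeta+x)$ is strictly decreasing in $x$. On the last segment the claim is that $(1-u)^{3/2}+u^{3/2}<1$. On the arc $h^*=O(\delta^{3/2})$, while
\[2h(\zeta-w')=\tfrac43+2\,\re(e^{i\pi/3}w')+O(\delta^2)\le\tfrac43-\delta+O(\delta^2).\]
This proves the claim. As $w'\to-\iy$ its left side behaves like $-\frac43|w'|^{3/2}$. So (\ref{Jt}), with $\ve$ small, gives
\[\tilde\rho(r\zeta)+G(r\zeta)=O(e^{(4/3-c)r^{3/2}}).\]

Suppose that $\tilde\rho$ had type less than $4/3$. The function $G(E)\exp(\frac43E^{3/2})$ is analytic in $|\arg E|<\pi$ and is $O(e^{\ve r^{3/2}})$ there for every $\ve$. It would be $O(e^{-cr^{3/2}})$ on the ray $\arg E=2\pi/3$. Apply the Phragm\'en--Lindel\"of theorem in the sectors $\pi/12\le\arg E\le2\pi/3$ and $2\pi/3\le\arg E\le11\pi/12$, each of opening less than $2\pi/3$. It shows that the function would be $O(e^{-cr^{3/2}})$, with a smaller $c$, throughout $\pi/6\le\arg E\le5\pi/6$. In the variable $E^{3/2}$ this sector is a half-plane, and an analytic function which decays exponentially in a closed half-plane vanishes identically. This contradicts $G(0)>0$, and III is proved.

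\gap
The expansion extends to the lower curves of the Airy line ensemble $A=A_1>A_2>\cdots$. If $N_a$ is the number of curves above $s_a$ at time $t\tau_a$, then the expectation of $\prod(1-\xi_a)^{N_a}$ is $\det(I-(\xi_aK_{ab}))$. Replace $F$ by $\det(I-\xi K)$ and $R$ by $\xi(I-\xi K)^{-1}$. The minors are then entire in $\xi$, and the derivations of (\ref{series}) and (\ref{rec}) are unchanged. If $|1-\xi|\le\delta$ then $|1-\xi\lambda_i|\le1-(1-\delta)\lambda_i$, so the last bound in (\ref{wedge}) holds with an extra factor $2^m$.

The probability that $A_{l_a}(t\tau_a)\le s_a$ for all $a$ is a finite linear combination of Taylor coefficients at $\xi_1=\cdots=\xi_d=1$. By Cauchy's formula, I holds for it too, with constants depending on the $l_a$. Its coefficients are given by the same differential operators, with $F(s_a)$ replaced by the distribution function of $A_{l_a}(0)$.

\gap
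Finally we compare with the coefficients found earlier. We have
\[D_1=0,\quad D_2=H,\quad D_3=\pa H+1,\quad D_5=2\pa^3H+4\pa^2-\pa H^2-2H.\]
By (\ref{vac}) and (\ref{ind}), $\wh D_21=\wh D_31=0,\ \wh D_2p_2=2p_1$ and $\wh D_51=p_1^2+p_2$. With $f=F'$, the recursion (\ref{rec}) says that multiplication by $p_1$ acts as $d/ds$ and that
\[\Phi_s(p_2)=0,\qquad\Phi_s(p_2^2)=2f,\qquad\Phi_s(p_3)=sf,\qquad\Phi_s(p_5)=s^2f+f'.\]
Write $f_a=f(s_a)$. In the two-time case (\ref{series}) gives
\[c_2=f_1f_2,\qquad c_4=(s_1+s_2)f_1f_2+\tfrac12f_1'f_2',\]
\[c_6=\big(s_1^2+\tfrac{10}3s_1s_2+s_2^2\big)f_1f_2+3(f_1'f_2+f_1f_2')+(s_1+s_2)f_1'f_2'+\tfrac16f_1''f_2''.\]
The first two are the coefficients of \cite{AvM,W}, in the form given to them in \cite{ST}, and the third agrees with the one computed in \cite{ST}. Integrating gives $C_2=1,\ C_4=2\mu_1$ and $C_6=2\mu_2+\frac{10}3\mu_1^2$, again as in \cite{ST}.

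\end{document}
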